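\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}

\title{Operator domains and designs in symmetric spaces of any rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\it design of strength $t$} is a finite set of points that integrates exactly every Laplacian eigenfunction with eigenvalue below $t$.

We show that in a compact symmetric space $M$ of dimension $n$ and arbitrary rank, such a set has at least $V(M)\,\big(t/((4+o(1))n)\big)^{n/2}$ points. The error term depends on $n$ alone. For irreducible $M$ and $t\ge 4n\lambda_1$, this exceeds by an exponential factor the bound of Eidelstein and Samorodnitsky, whichever domain is used there. The constant $4$ was known for flat tori and for spheres, where it is the limit of linear programming.

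The proof replaces a domain by a field of operators, which need not have any symmetry. It applies to association schemes as well, and improves the first linear programming bound and the Ray-Chaudhuri--Wilson bound for block designs exponentially.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a compact connected Riemannian symmetric space or a commutative association scheme. In the first case $\Delta$ is the nonnegative Laplace--Beltrami operator and $V$ is the Riemannian volume. In the second, $\Delta$ is the Laplacian of a connected undirected graph whose edges form a relation of the scheme, and $V$ counts points. The smallest positive eigenvalue of $\Delta$ is denoted by $\lambda_1$. Logarithms are natural.

\begin{definition}
A nonempty finite set $\D\subseteq M$ is a {\it design of strength $t$} if $\sum_{x\in\D}\phi(x)=0$ whenever $\Delta\phi=\theta\phi$ with $0<\theta<t$.
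\end{definition}

Eidelstein and Samorodnitsky \cite{ES} proved that if a suitably symmetric set $\Omega\subseteq M$ has first Dirichlet eigenvalue $\lambda(\Omega)<t$, then
\begin{equation}\label{eq:ES}
|\D|\ \ge\ \frac{t-\lambda(\Omega)}{t}\cdot\frac{V(M)}{V(\Omega)}.
\end{equation}
For a Euclidean ball of the best radius in high dimension $n$, the right side is $V(M)\big(t/((c+o(1))n)\big)^{n/2}$ with $c=\pi e/2=4.269\ldots$. Our main result lowers this constant in all symmetric spaces simultaneously.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is an $n_0$ with the following property. If $M$ is any compact symmetric space of dimension $n\ge n_0$, and $\D\subseteq M$ is a design of any strength $t>0$, then
\[
|\D|\ \ge\ V(M)\cdot\left(\frac{t}{(4+\epsilon)\,n}\right)^{n/2}.
\]
\end{theorem}

This cannot be obtained from \eqref{eq:ES} by a better choice of $\Omega$ (Proposition~\ref{pro:scalar}). We therefore enlarge the class of domains.

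For functions on $M$ whose values are self-adjoint operators on a fixed separable Hilbert space, put $\ip{A,B}=\int\tr(AB)\,dV$ and $\|A\|^2=\ip{A,A}$. Let $D[A,B]$ be the Dirichlet form of $\Delta$, summed over matrix entries. We write $\preceq$ for the semidefinite order.

\begin{definition}\label{def:domain}
An {\it operator domain} is a measurable function $P$ with $0\preceq P(x)\preceq I$. Its {\it volume} $V(P)$ is the operator norm of $\int P\,dV$. Its {\it eigenvalue with leakage $\epsilon$} is
\[
\lambda_\epsilon(P)=\inf\left\{D[A,A]:\ A\succeq0,\ \ \|A\|=1,\ \ \ip{A^2,P}\ge1-\epsilon\right\}.
\]
On a manifold, $A$ is required to be locally Lipschitz in the Hilbert--Schmidt norm.
\end{definition}

The indicator of an ordinary domain $\Omega$ is the one-dimensional example. It has volume $V(\Omega)$, and its eigenvalue is at most $\lambda(\Omega)$.

\begin{theorem}\label{thm:domain}
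Let $\D$ be a design of strength $t$ in a compact symmetric space or a commutative association scheme $M$, and let $0<\gamma<1$. If $P$ is any operator domain with $\lambda_{\gamma^2/64}(P)\le(1-\gamma)t$, then
\[
|\D|\ \ge\ \frac{\gamma^3}{192}\cdot\frac{V(M)}{V(P)}.
\]
\end{theorem}

No invariance is assumed of $P$, and the scheme need not have any automorphisms.

Dirichlet eigenvalues entered this subject through \cite{FT,NS}. Operator-valued constructions are recent. Moving subspaces were used for codes in \cite[Chapter~2]{OAI}, and classical--quantum channels in \cite{AG}. Salmon then determined the exponential rate of Delsarte's program for binary and spherical codes \cite{Sal1} and for spherical designs \cite{Sal2}.

The paper \cite{Sal2} is the closest to this one. It proves a bound on homogeneous spaces for equivariant operator fields satisfying a {\it pointwise} inequality $\Delta B\preceq\mu B$, and our Lemma~\ref{lem:pointwise} is a variant of its Theorem~4.8. It evaluates this bound on the sphere with Gaussian states and the representation theory of $O(n)$. The use of Gaussian states and their Holevo information for these problems is due to \cite{Sal1,Sal2}. We add two things. One is a passage from an {\it averaged} energy bound to a pointwise one that needs no group (Lemma~\ref{lem:exist}). The other is a comparison between a symmetric space and its tangent space that is uniform in the rank (Lemma~\ref{lem:geometry}).

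\subsection{Discussion}

\noindent{\bf Comparison with ordinary domains}: For irreducible $M$, Proposition~\ref{pro:scalar} shows that the bound of Theorem~\ref{thm:main} exceeds the right side of \eqref{eq:ES}, for every $\Omega$, by a factor of at least
\[
\left(\frac{\pi e/8-o(1)}{1+n\lambda_1/(4t)}\right)^{n/2}.
\]
For large $n$ this is more than $1.002^n$ once $t\ge4n\lambda_1$. The base increases to $\sqrt{\pi e/8}=1.033\ldots$ as $t/(n\lambda_1)$ grows.

\medskip\noindent{\bf Examples}:
\begin{itemize}
\item {\it Higher rank.} Here we know of no earlier exponential improvement of \eqref{eq:ES} in this range of $t$ for irreducible spaces. Take $SU(d)$ with the metric $-\tr(XY)$. Then $n=d^2-1$, $\lambda_1\sim d$ and $V(M)^{2/n}\sim2\pi e^{3/2}/d$. For $t=\tau d^3$ and large $d$ we get $|\D|\ge(7.03\,\tau)^{n/2}$, while \eqref{eq:ES} gives at most $(6.6\,\tau+1.65)^{n/2}$.

\item {\it Tori.} If a lattice $\Lambda$ has minimal length $\ell$, a single point of $\R^n/\Lambda^*$ has strength $4\pi^2\ell^2$. Theorem~\ref{thm:main} then bounds the packing density of $\Lambda$ by $(e/2\pi+o(1))^{n/2}$. This is the rate of the Cohn--Elkies program, found in \cite[Chapter~1]{OAI}. Any constant below $4$ would improve that bound for lattices.

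\item {\it Spheres.} For polynomial degree $\iota n$ the exact linear programming exponent is computed in \cite{Sal2}, improving on Yudin \cite{Yu}. It is larger than ours, and the difference tends to $0$ as $\iota\to\infty$ \cite[Corollary~C]{Sal2}. Thus linear programming cannot lower the constant $4$ even on spheres. A transfer of Euclidean packing bounds to spherical designs is due to Gorbachev (see the account in \cite{Hu}).

\item {\it Block designs.} When block size and strength are linear in the number of points, Theorem~\ref{thm:johnson} improves the exponents given by Johnson balls in \eqref{eq:ES} and by \cite{RW}.
\end{itemize}

\noindent{\bf What is not claimed}: For $t<4n\lambda_1$, Theorem~\ref{thm:main} holds but may be weaker than \eqref{eq:ES}. Our results concern cardinality only. We do not strengthen the covering statement that accompanies \eqref{eq:ES} in \cite{ES}.

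\section{Riemannian manifolds}

\subsection{Preliminaries}

We list the known facts that will be used.

\medskip\noindent{\bf Functions of matrices}

The map $S\mapsto S(I+S)^{-1}$ is monotone on positive semidefinite matrices. If $\varphi$ is convex, so is $H\mapsto\tr\varphi(H)$. A Lipschitz function applied to normal matrices is Lipschitz in the Hilbert--Schmidt norm, with the same constant. If $\varphi$ is $C^1$ near the spectrum of a Hermitian $H$, the derivative of $\varphi(H)$ in a direction $K$ is computed in an eigenbasis of $H$: the entry of $K$ indexed by eigenvalues $a,a'$ is multiplied by $(\varphi(a)-\varphi(a'))/(a-a')$, or by $\varphi'(a)$ if $a=a'$.

\begin{theorem}[Wigner--Yanase, Lieb \cite{Li}]\label{thm:lieb}
The function $\tr(\rho_0^{1/2}\rho_1^{1/2})$ is jointly concave in the positive semidefinite matrices $\rho_0,\rho_1$.
\end{theorem}

\noindent{\bf Gaussian measures}

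\begin{theorem}[Harg\'e \cite{Ha}, Brascamp--Lieb \cite{BL}]\label{thm:gauss}
Suppose the law of $Z\in\R^m$ has an even log-concave density with respect to the law of a standard Gaussian vector $Z_0$. Then $\Ex\,G(Z)\le\Ex\,G(Z_0)$ for convex $G$, and $\operatorname{Var}G(Z)\le\Ex|\nabla G(Z)|^2$ for locally Lipschitz $G$.
\end{theorem}

\noindent{\bf Symmetric spaces} (\cite{He})

The representation of the isometry group on $L^2(M)$ is multiplicity free. The universal cover of $M$ is a product of a Euclidean space and of simply connected irreducible spaces of compact type.

Consider one such irreducible factor, of dimension $m$, with base point $o$ and decomposition $\fg=\fk\oplus\fp$. Its Ricci curvature is a constant $\kappa>0$. The Killing form multiplied by $-1/(2\kappa)$ is an inner product on $\fg$ extending the metric on $\fp$. For $X\in\fg$ the operator $H(X)=i\operatorname{ad}X$ on $\fg_{\mathbb C}$ is Hermitian, and $\tr H(X)^2=2\kappa|X|^2$.

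For $X\in\fp$, the operator $H(X)$ exchanges $\fk_{\mathbb C}$ and $\fp_{\mathbb C}$. Let $\theta_1^2,\dots,\theta_m^2$ be the eigenvalues of $H(X)^2$ on $\fp$, with $\theta_i\ge0$. If $\varphi$ is even and $\varphi(0)=0$, then $\varphi(H(X))$ has trace $\sum\varphi(\theta_i)$ on each of $\fk$ and $\fp$. In particular $\sum\theta_i^2=\kappa|X|^2$.

Up to parallel transport, the differential of $\Exp$ at $X$ multiplies the $i$-th eigenvector by $\sin\theta_i/\theta_i$. The cut locus coincides with the first conjugate locus \cite{Cr}. Hence $\Exp$ maps the convex set $U=\{X\in\fp:\|H(X)\|_{\rm op}<\pi\}$ diffeomorphically onto a set of full measure, and $d(o,\Exp X)=|X|$ on $U$.

\medskip\noindent{\bf Gaussian states} (\cite[Chapter~12]{Ho})

A {\it state} is a positive operator of trace one, and its entropy is $S(\rho)=-\tr\rho\log\rho$. Take finitely many bosonic modes with annihilation operators $c_j$ and quadratures $q_j=c_j+c_j^*$, $p_j=i(c_j^*-c_j)$. Consider a centered Gaussian state with covariance $\Gamma_q\oplus\Gamma_p$, and suppose the eigenvalues $\nu_j^2$ of $\Gamma_q\Gamma_p$ exceed $1$. The logarithm of this state is a constant plus a quadratic form in $(q,p)$, depending continuously on the covariance. Its entropy is $\sum_j\mathsf s(\nu_j)$, where
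\begin{equation}\label{eq:s}
\mathsf s(\nu)=\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2=\frac12\int_0^1\log(\nu^2-u^2)\,du+\log\frac e2 .
\end{equation}

\subsection{The bound for operator domains on manifolds}\label{sec:domain}

It is convenient to let the operator domain live on a covering space, where Definition~\ref{def:domain} applies without change.

\begin{theorem}\label{thm:cover}
Let $M$ be a compact symmetric space. The conclusion of Theorem~\ref{thm:domain} holds for every operator domain $P$ on a Riemannian cover $\widetilde M$ of $M$ with $\lambda_{\gamma^2/64}(P)\le(1-\gamma)t$.
\end{theorem}

\noindent{\bf Proof:}
Put $\delta=\gamma/8$ and $\mu=(1-\gamma/3)t$, so that $(1-\gamma)t<(1-5\delta)\mu$. By assumption there is an $A\succeq0$ with $\|A\|=1$ and
\begin{equation}\label{eq:A}
D[A,A]<\mu\left(1-4\delta-\frac{1-\ip{A^2,P}}{\delta}\right).
\end{equation}
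Multiply $A$ by a slowly varying cutoff, compress $A$ and $P$ to a large finite-dimensional subspace, and renormalize $A$. This preserves the strict inequality \eqref{eq:A} and does not increase $V(P)$. So we may assume that $A$ and $P$ are matrix valued and vanish outside a compact set.

Let $P_0(x)$ be the sum of $P$ over the fiber of $x\in M$, and let $\widehat P=2P_0(I+P_0)^{-1}$. Monotonicity, together with the scalar inequalities $2a/(1+a)\ge a$ on $[0,1]$ and $4a^2/(1+a)^2\le a$ on $[0,\infty)$, gives
\begin{equation}\label{eq:Phat}
\widehat P(x)\succeq P(\tilde x)\ \text{ for all $\tilde x$ above $x$},\qquad \int_M\widehat P^2\,dV\preceq V(P)\,I .
\end{equation}

We shall find a smooth matrix function $B$ on $M$ with two properties.
\begin{enumerate}
\item $B\succeq0$ and $\Delta B\preceq\mu B$ at every point.
\item $\ip{B,\widehat P}>\delta\tr\bar B$, where $\bar B=\int_MB\,dV$.
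\end{enumerate}
The design enters only through the next lemma.

\begin{lemma}\label{lem:pointwise}
Every smooth $B$ with the first property satisfies $(t-\mu)\,V(M)\,\|B\|^2\le t\,|\D|\tr\bar B^2$.
\end{lemma}

\begin{proof}
With $dg$ the Haar probability measure of the isometry group, define
\[
Q(u,w)=\int\sum_{x,y\in\D}\overline{u(gx)}\,w(gy)\,dg .
\]
This is a bounded positive semidefinite form on $L^2(M)$, and it satisfies:
\begin{itemize}
\item[(Q1)] $Q(u,w)-\frac{|\D|}{V(M)}\int\bar uw\,dV$ is the integral of $\overline{u(x)}w(y)$ against a nonnegative measure.
\item[(Q2)] Different eigenspaces of $\Delta$ are $Q$-orthogonal, $Q$ vanishes on those with eigenvalue in $(0,t)$, and $Q(1,1)=|\D|^2$.
\end{itemize}
For (Q1), separate the terms $x=y$. Orthogonality holds because $Q$ is invariant and different eigenspaces share no irreducible constituent. The vanishing holds because $g\D$ is a design.

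Extend $Q$ to matrix functions by summing over entries. A product of two positive semidefinite matrices has nonnegative trace, and $(t-\Delta)B\succeq(t-\mu)B\succeq0$. So (Q1) gives the first inequality in
\[
(t-\mu)\frac{|\D|}{V(M)}\|B\|^2\ \le\ Q\big(B,(t-\Delta)B\big)\ \le\ t\,|\D|^2\,\frac{\tr\bar B^2}{V(M)^2}.
\]
The second follows from (Q2), since eigenvalues $\ge t$ contribute nonpositive terms.
\end{proof}

Suppose now that $B$ has both properties. All values of $B$ are supported on the range of $\bar B$, and we take inverses there. The function $B'=\bar B^{-1/4}B\bar B^{-1/4}$ has the first property and has integral $\bar B^{1/2}$. By Cauchy--Schwarz,
\[
(\delta\tr\bar B)^2<\ip{B',\bar B^{1/4}\widehat P\bar B^{1/4}}^2\le\|B'\|^2\int\tr\big(\widehat P\bar B^{1/2}\widehat P\bar B^{1/2}\big)dV\le\|B'\|^2\int\tr(\widehat P^2\bar B)\,dV.
\]
By Lemma~\ref{lem:pointwise} and \eqref{eq:Phat}, the right side is at most $\frac{3|\D|V(P)}{\gamma V(M)}(\tr\bar B)^2$. This is the required bound.

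To produce $B$ we use duality and a matrix form of the classical inequality of Picone and Barta.

\begin{lemma}\label{lem:picone}
For $i=0,1$ let $Y_i\succ0$ and $A_i\succeq0$, and let $T_i$ solve $Y_iT_i+T_iY_i=2A_i^2$. Then
\[
\tr\big((T_0-T_1)(Y_0-Y_1)\big)\le\tr(A_0-A_1)^2 .
\]
\end{lemma}

\begin{proof}
The function in Theorem~\ref{thm:lieb} is concave and homogeneous of degree one, so it is bounded above by its differential at $(Y_0^2,Y_1^2)$. The derivative of the square root at $Y_i^2$ in the direction $A_i^2$ is $T_i/2$. Therefore $2\tr(A_0A_1)\le\tr(T_0Y_1)+\tr(T_1Y_0)$. Finally, $\tr(T_iY_i)=\tr A_i^2$.
\end{proof}

\begin{lemma}\label{lem:exist}
If \eqref{eq:A} holds, there is a smooth $B$ with both properties.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the $L^2$-closure of the convex cone of functions $(\Delta-\mu)Y-Y'$ on $M$, with $Y,Y'\succeq0$ smooth. If $\widehat P-\delta I\notin\mathcal K$, there is a Hermitian $B\in L^2$ with $\ip{B,\widehat P-\delta I}>0$ and $\ip{B,K}\le0$ for all $K\in\mathcal K$. The heat semigroup preserves $\mathcal K$, so applying it for a short time makes $B$ smooth and keeps these inequalities. They say precisely that $B$ has the two properties.

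Assume then that $\widehat P-\delta I\in\mathcal K$, and put $\eta=\delta/\mu$. After adding $\eta I$ to $Y$, we have smooth functions $Y$ with
\[
Y\succeq\eta I,\qquad \Delta Y\succeq\mu Y+\widehat P-2\delta I-E,
\]
where $\|E\|$ is as small as we please. Lift $Y$ and $E$ to $\widetilde M$, and set
\[
T=2\int_0^\infty e^{-sY}A^2e^{-sY}\,ds .
\]
Then $T\succeq0$ is Lipschitz with compact support, $YT+TY=2A^2$, and $\tr T\le\eta^{-1}\tr A^2$. Lemma~\ref{lem:picone}, applied to nearby points, gives $D[A,A]\ge D[T,Y]$. By Green's formula and \eqref{eq:Phat},
\begin{equation}\label{eq:barta}
D[A,A]\ \ge\ \ip{T,\Delta Y}\ \ge\ \mu+\ip{T,P-2\delta I}-O(\|E\|),
\end{equation}
with an implied constant independent of $Y$.

We bound the middle term at a fixed point of $\widetilde M$. For a unit vector $w$, put $w_s=e^{-sY}w$, $m(s)=|w_s|^2$ and $q=1-(w,Pw)\in[0,1]$. Then
\[
m(s/2)=(w,w_s)\le|Pw_s|+|(I-P)w|\,|w_s|\le(w_s,Pw_s)^{1/2}+(q\,m(s))^{1/2}.
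\]
Hence $(w_s,Pw_s)\ge\frac12m(s/2)^2-q\,m(s)$. Also $m\le-m'/(2\eta)$, because $Y\succeq\eta I$. It follows that
\begin{align*}
2\int_0^\infty\big(w_s,(P-2\delta I)w_s\big)\,ds&\ \ge\ 2\int_0^\infty m\,(m-q-2\delta)\,ds\\
&\ \ge\ -\frac1\eta\int_0^1(q+2\delta-m)_+\,dm\ \ge\ -\frac{(q+2\delta)^2}{2\eta}\ \ge\ -\frac{q+4\delta^2}{\eta}.
\end{align*}
Sum over an eigenbasis of $A^2$, weighted by the eigenvalues, and integrate over $\widetilde M$. We get $\ip{T,P-2\delta I}\ge-(1-\ip{A^2,P}+4\delta^2)/\eta$. As $\|E\|\to0$, \eqref{eq:barta} contradicts \eqref{eq:A}.
\end{proof}

This finishes the proof of Theorem~\ref{thm:cover}. Our operator domains will come from typical projections, as in the Holevo--Schumacher--Westmoreland coding theorem \cite{Ho}.

\begin{lemma}\label{lem:typical}
Let $\rho_x$ $(x\in\widetilde M)$ and $\sigma$ be states, and let $\Omega$ be a set with $\int_\Omega\rho_x\,dV\preceq e^{h_1}\sigma$. Let $\Pi(x)$ be the spectral projection of $\rho_x$ for $[e^{-h_2},\infty)$, and $R$ that of $\sigma$ for $[0,e^{-h_3}]$. Then $P=1_\Omega R\,\Pi R$ is an operator domain with $V(P)\le e^{h_1+h_2-h_3}$. If $\|A\|=1$, then
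\[
\ip{A^2,P}^{1/2}\ge1-\|1_{\Omega^c}A\|-\ip{A^2,I-\Pi}^{1/2}-\ip{A^2,I-R}^{1/2}.
\]
\end{lemma}

\begin{proof}
The volume bound follows from $\Pi(x)\preceq e^{h_2}\rho_x$ and $R\sigma R\preceq e^{-h_3}I$. For the second claim, apply the triangle inequality to
$A=1_\Omega\Pi RA+1_{\Omega^c}A+1_\Omega(I-\Pi)A+1_\Omega\Pi(I-R)A$.
\end{proof}

\subsection{A symmetric space is nearly Euclidean under a Gaussian weight}

Normal coordinates have an unbounded gradient near the cut locus. We fold them by a periodic function, and show that little is lost on average.

\begin{lemma}\label{lem:geometry}
Let $M'$ be $\R^m$ (with $\kappa=0$), or a simply connected irreducible space of compact type with dimension $m$ and Ricci curvature $\kappa$. Let $s>0$ and $y=\kappa s\le3$. Write $Z(x)=X/\sqrt s$ for $x=\Exp X$, $X\in U$, where $U=\R^m$ in the flat case. There are locally Lipschitz maps $f:M'\to(0,\infty)$ and $W:M'\to\R^m$ such that $f^2dV$ is a probability measure and, with expectations taken under it:
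\begin{enumerate}
\item $D[f,f]\le m(1-y/3)^2/(4s)$ and $\Ex|\nabla W|^2\le m(1+y/3+y^2/2)/s$.
\item $\Ex|Z|^2\le m$, $|W|\le|Z|$, and $2\,\Ex(Z,Z-W)\le5750\,y^4m$.
\item The variances of $|Z|^2$, $|W|^2$ and $|W-Z|^2$ are at most $64m$.
\item In the coordinate $Z$, the density of $V$ with respect to the standard Gaussian measure is at most $(2\pi s)^{m/2}\exp\big((1-y/3)|Z|^2/2\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be proportional to $\exp\big(-(1-y/3)\,d(o,x)^2/(4s)\big)$. For $\R^m$ take $W=Z$, and all claims are immediate. Assume $\kappa>0$.

The function $\ell(\theta)=\log(\theta/\sin\theta)-\theta^2/6$ is even and has nonnegative Taylor coefficients. So it is nonnegative and convex on $(-\pi,\pi)$. The Jacobian of $\Exp$ is $\exp\big(-y|Z|^2/6-\frac12\tr\ell(H)\big)$, where $H=H(X)$. This proves claim 4. It also shows that the density of $Z$ with respect to the standard Gaussian is proportional to $1_U\exp(-\frac12\tr\ell(H))$, which is even and log-concave. Theorem~\ref{thm:gauss} now gives $\Ex|Z|^2\le m$, and with it the bound on $D[f,f]=(1-y/3)^2\,\Ex|Z|^2/(4s)$.

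\smallskip\noindent{\it Moments.} Let $H_a=H(e_a)$ for an orthonormal basis $e_a$ of $\fp$, and let $C=\sum H_a^2$. Since $(Cv,v)=\sum_a|[e_a,v]|^2$, the operator $C$ equals $\kappa$ on $\fp$ and is at most $2\kappa$ on $\fk$. Suppose for a moment that $Z$ is standard Gaussian. We integrate by parts, as in the proof of the matrix Khintchine inequality \cite{Tr}:
\[
\Ex\tr H^{2p}=s\sum_a\sum_{j=0}^{2p-2}\Ex\tr\big(H_aH^jH_aH^{2p-2-j}\big)\le s(2p-1)\,\Ex\tr\big(CH^{2p-2}\big).
\]
The inequality is weighted AM--GM in an eigenbasis of $H$. For $p\ge2$ it implies $\Ex\sum\theta_i^{2p}\le\frac32(2p-1)y\,\Ex\sum\theta_i^{2p-2}$. The functions $\tr H^{2p}$ are convex, so by Theorem~\ref{thm:gauss} the resulting bounds hold under $f^2dV$ too:
\begin{equation}\label{eq:moments}
\Ex\sum\theta_i^2\le ym,\qquad \Ex\sum\theta_i^4\le\tfrac92y^2m,\qquad \Ex\sum\theta_i^{10}\le945\left(\tfrac32\right)^4y^5m .
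\end{equation}

\noindent{\it The map $W$.} Let $\psi(\theta)=\frac12\arcsin(\sin2\theta)$. It is odd, $\pi$-periodic and $1$-Lipschitz, and it equals $\theta$ on $[-\pi/4,\pi/4]$. Define $W\in\fp$ by requiring $H(\sqrt s\,W)$ to be the Hilbert--Schmidt projection of $\psi(H)$ onto $H(\fp)$.

The matrix $\psi(H)$ is a Lipschitz function of $e^{-2iH}=\operatorname{Ad}(\exp2X)$. The isometry $\exp2X$ is the product of the geodesic symmetries at $x$ and at $o$, so it depends smoothly on $x$. Thus $W$ is Lipschitz on all of $M'$. As a function of $Z$, the map $W$ is $1$-Lipschitz and vanishes at $0$. This gives $|W|\le|Z|$, and claim 3 follows from Theorem~\ref{thm:gauss}.

For $\theta\ge0$ we have $\theta(\theta-\psi(\theta))\le2\theta(\theta-\pi/4)_+\le0.6\,\theta^{10}$, since the maximum of $(\theta-\pi/4)/\theta^9$ is $8^89^{-9}(4/\pi)^8<0.3$. Therefore
\[
(Z,Z-W)=\frac{\tr\big(H(H-\psi(H))\big)}{2y}\le\frac{0.6}{y}\sum\theta_i^{10},
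\]
and \eqref{eq:moments} completes claim 2.

It remains to bound $\nabla W$. For almost every $X$, no eigenvalue of $H$ is a corner of $\psi$. Let $v\in\fp$ be a unit vector with $H^2v=\theta^2v$, where $0\le\theta<\pi$. Then $[H,[H,H(v)]]=\theta^2H(v)$. So the nonzero entries of $H(v)$ are indexed by eigenvalues $a,a'$ of $H$ with $|a-a'|=\theta$. For these, $|\psi(a)-\psi(a')|\le\theta'$, where $\theta'=\min(\theta,\pi-\theta)$.

Hence the derivative of $\sqrt s\,W$ along $v$ has length at most $\theta'/\theta$, while $d\Exp(v)$ has length $\sin\theta'/\theta$. (Both ratios are read as $1$ if $\theta=0$.) The images under $d\Exp$ of an orthonormal eigenbasis are orthogonal, so
\[
s|\nabla W|^2\le\sum_i\left(\frac{\theta_i'}{\sin\theta_i'}\right)^2\le\sum_i\left(1+\frac{\theta_i^2}3+\frac{\theta_i^4}9\right).
\]
Here we used $(\theta/\sin\theta)^2\le1+\theta^2/3+\theta^4/9$ on $[0,\pi/2]$. The left side has nonnegative Taylor coefficients, so this need only be checked at $\pi/2$. Now apply \eqref{eq:moments}.
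\end{proof}

\subsection{Gaussian states on the line}

For a function $F\ge1$ on $[0,1)$ put
\begin{equation}\label{eq:functionals}
b=\frac4\pi\int_0^1\!\sqrt{1-u^2}\,F\,du,\quad L=\int_0^1\!(F-1)\,du,\quad \chi=\frac12\int_0^1\!\log F\,du,\quad k=\int_0^1\!\Big(1-\frac1F\Big)du .
\end{equation}
By Jensen's inequality $k\le L/(1+L)$.

\begin{lemma}\label{lem:states}
Let $F(u)=1+\sum_{j=1}^ra_j^2\nu_j/(\nu_j^2-u^2)$, with $a_j$ real and $\nu_j>1$. There are states $\rho_z$, $z\in\R$, of a common entropy $S_0$, with the following properties. Let $\sigma$ be their standard Gaussian average.
\begin{enumerate}
\item The curve $z\mapsto\rho_z^{1/2}$ has squared Hilbert--Schmidt speed $(b-1)/4$.
\item In the state $\rho_w$, the observable $-\log\rho_z$ has mean $S_0+L(w-z)^2/2$, and $-\log\sigma$ has mean $S_0+\chi+k(w^2-1)/2$.
\item Both observables have variance $O(1+w^2+z^2)$, uniformly for fixed $\nu_j$ and bounded $a_j$.
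\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_0$ be a product of $r$ thermal states, the $j$-th having eigenvalues $(1-x_j)x_j^l$, $l\ge0$, with $x_j=(\nu_j-1)/(\nu_j+1)$. Conjugate it by $\exp\big(\frac z2\sum a_j(c_j^*-c_j)\big)$ to obtain $\rho_z$. This is the Gaussian state with mean $(za,0)$ and covariance $\Gamma\oplus\Gamma$, where $\Gamma=\operatorname{diag}(\nu_j)$.

For one mode, the squared Hilbert--Schmidt norm of $[c^*-c,\rho_0^{1/2}]$ is
\[
2(1-\sqrt x)^2\sum_l(l+1)(1-x)x^l=2\big(\nu-\sqrt{\nu^2-1}\big)=\frac4\pi\int_0^1\frac{\nu\sqrt{1-u^2}}{\nu^2-u^2}\,du .
\]
The contributions of different modes are orthogonal, which proves claim 1.

Displacing mode $j$ by $w-z$ raises the mean of $c_j^*c_j$ by $a_j^2(w-z)^2/4$. Since $\log(1/x_j)=2\int_0^1\nu_j(\nu_j^2-u^2)^{-1}du$, this gives the first mean.

Let $\sigma_v$ be the average of $\rho_z$ over a centered Gaussian $z$ of variance $v$. It is Gaussian with covariance $(\Gamma+vaa^T)\oplus\Gamma$, and
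\[
\det\big((\Gamma+vaa^T)\Gamma-u^2\big)=\big(1+v(F(u)-1)\big)\det(\Gamma^2-u^2).
\]
By \eqref{eq:s}, $S(\sigma_v)=S_0+\frac12\int_0^1\log(1+v(F-1))\,du$. The mean of $-\log\sigma$ in $\rho_w$ has the form $\alpha+\alpha'w^2$. Positivity of relative entropy gives $\alpha+\alpha'v\ge S(\sigma_v)$, with equality at $v=1$. So this line is the tangent at $v=1$, which means $\alpha+\alpha'=S_0+\chi$ and $\alpha'=k/2$.

Claim 3 holds because, after a displacement, each observable is a quadratic form with bounded coefficients plus a constant.
\end{proof}

We will approximate the functions
\begin{equation}\label{eq:Fbeta}
F_\beta(u)=\sqrt{\frac{1+\beta-u^2}{1-u^2}}=1+\frac2\pi\int_1^{\sqrt{1+\beta}}\frac{\nu}{\nu^2-u^2}\sqrt{\frac{1+\beta-\nu^2}{\nu^2-1}}\,d\nu,\qquad\beta\ge0 .
\end{equation}
The second equality is Stieltjes inversion in the variable $u^2$. Large $\beta$ brings the Euclidean constant down to $4$, but makes the folding error more expensive. The next lemma shows that the volume saved by positive curvature pays for both losses.

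\begin{lemma}\label{lem:parameters}
Let $\mathcal E>0$, $\kappa\ge0$ and $\beta_*\ge3$. There are $\beta\in[0,\beta_*]$ and $s>0$ such that, with $y=\kappa s$ and $b,L,\chi$ computed from $F_\beta$, we have $(1+L)y\le3$,
\begin{equation}\label{eq:energy}
\frac{N}{4s}=\mathcal E,\qquad\text{where }\ N=\Big(1-\frac y3\Big)^2+(b-1)\Big(1+\frac y3+\frac{y^2}2\Big),
\end{equation}
and
\begin{equation}\label{eq:entropy}
\log(2\pi es)-\frac y3-2\chi+5750\,Ly^4\ \le\ \log\frac4{\mathcal E}+\frac1{32\beta_*^2}.
\end{equation}
\end{lemma}

\begin{proof}
Direct integration gives
\[
b=\frac2\pi\Big(\sqrt\beta+(1+\beta)\operatorname{arccot}\sqrt\beta\Big),\qquad 2\chi=\mathsf s\big(\sqrt{1+\beta}\big),\qquad 1+L=\int_0^{\pi/2}\!\sqrt{\beta+\cos^2\phi}\,d\phi .
\]
Put $g=\log(\pi eb/8)-2\chi$. With $r(u)=\sqrt{1+\beta-u^2}$ we have $g=\log\int_0^1r-\int_0^1\log r$. The range of $\log r$ has length at most $1/(2\beta)$, so Hoeffding's lemma gives $g\le1/(32\beta^2)$.

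Assume \eqref{eq:energy}. The left side of \eqref{eq:entropy} minus $\log(4/\mathcal E)$ then equals $\log(N/b)-y/3+g+5750Ly^4$. Since $\log(N/b)\le N/b-1$, this is at most $\Phi/b$, where
\[
\Phi(\beta,y)=b\,(g+5750Ly^4)+\frac{(b-1)y^2}2+\frac{y^2}9-y .
\]
For $\kappa>0$, condition \eqref{eq:energy} reads $N/(4y)=\mathcal E/\kappa$. We must attain each positive value of $N/(4y)$ while controlling $\Phi$.

In each row of the following table $\Phi\le0$ at both ends of the $y$-interval. As $\Phi$ is convex in $y$, it is nonpositive throughout. The last column follows by evaluating $N/(4y)$ at the same two ends.
\[
\begin{array}{c|c|c|c|c|c}
\beta&b&g\le&L\le&y&\text{values of $N/(4y)$ include}\\\hline
0&1&0.0653&0&[0.066,\ 3]&(0,\ 3.6]\\
0.1&1.0868\ldots&0.0333&0.151&[0.040,\ 0.075]&[3.6,\ 6.6]\\
0.5&1.3624\ldots&0.0105&0.545&[0.015,\ 0.051]&[6.6,\ 22.5]
\end{array}
\]

Next let $3\le\beta\le\beta_*$ and $y=1/(12\beta)$. By Cauchy--Schwarz, $b\le\frac4\pi\sqrt{\beta+2/3}\le0.82\beta$ and $L\le\frac\pi2\sqrt{\beta+1/2}-1\le0.65\beta$. Hence
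\[
\frac\Phi y\le by\Big(\frac g{y^2}+5750Ly^2+\frac12\Big)+\frac y9-1\le\frac{0.82}{12}\,(4.5+8.7+0.5)+\frac1{324}-1<0 .
\]
At $\beta=3$ we have $N/(4y)<22.5$, so this curve continues the table without a gap.

Finally, keep $\beta=\beta_*$ and let $y$ decrease from $1/(12\beta_*)$ to $0$. Then $N/(4y)\to\infty$, and convexity gives $\Phi\le\Phi(\beta_*,0)=bg\le b/(32\beta_*^2)$. For $\kappa=0$ take $\beta=\beta_*$ and $s=b/(4\mathcal E)$. In all cases $(1+L)y\le3$.
\end{proof}

\subsection{The main theorem for manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\gamma>0$. Implied constants below depend only on $\gamma$. Put $\mathcal E=(1-\gamma)t/n$, and choose $\beta_*\ge3$ with $1/(32\beta_*^2)\le\gamma$. Write the universal cover as a product $\widetilde M=\prod M_j$ of spaces as in Lemma~\ref{lem:geometry}, with dimensions $m_j$ and Ricci curvatures $\kappa_j$. Choose $\beta_j,s_j$ by Lemma~\ref{lem:parameters}, and then $f_j,Z_j,W_j$ by Lemma~\ref{lem:geometry}.

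In \eqref{eq:Fbeta}, round $\nu$ upward in the kernel $\nu/(\nu^2-u^2)$ to a fixed finite grid in $(1,\sqrt{1+\beta_*}]$. The kernel decreases in $\nu$, so we obtain a function $F\le F_\beta$ of the form required in Lemma~\ref{lem:states}. Neither $b$ nor $L$ increases, and $2\chi$ decreases by at most $\int_0^1(F_\beta-F)\,du$. This integral increases with $\beta$, and for $\beta=\beta_*$ it tends to $0$ with the mesh, by dominated convergence. Fix a grid for which it is at most $\gamma$. From now on $b_j,L_j,\chi_j,k_j$ refer to the rounded functions.

Attach to each of the $n$ coordinates the states of Lemma~\ref{lem:states} belonging to its factor. Let $\rho_z$, $z\in\R^n$, and $\sigma$ denote the tensor products. With $f=\prod f_j$, $Z=(Z_j)$ and $W=(W_j)$, define
\[
A(x)=f(x)\,\rho_{W(x)}^{1/2}.
\]
Then $\|A\|=1$. Each tensor factor has Hilbert--Schmidt norm one, and so is orthogonal to its derivative. By Lemmas~\ref{lem:geometry} and~\ref{lem:states} and by \eqref{eq:energy},
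\[
D[A,A]=\sum_j\Big(D[f_j,f_j]+\frac{b_j-1}4\,\Ex|\nabla W_j|^2\Big)\le n\mathcal E=(1-\gamma)t .
\]

Sample $x$ from $f^2dV$ and let
\[
\xi_1=\frac12\sum_j\Big(m_j\log(2\pi s_j)+\big(1-\tfrac{y_j}3\big)|Z_j|^2\Big).
\]
Let $\xi_2$ and $\xi_3$ be the outcomes of measuring, separately, $-\log\rho_{Z(x)}$ and $-\log\sigma$ in the state $\rho_{W(x)}$. Each $\xi_i$ has variance $O(n)$. Indeed, given $x$, the last two are sums of $n$ independent terms, so Lemma~\ref{lem:states} bounds their expected conditional variances by $O(n)$. The conditional means are sums over independent factors, and claim 3 of Lemma~\ref{lem:geometry} bounds their variances and that of $\xi_1$.

Put $h_1=\Ex\xi_1+n^{2/3}$, $h_2=\Ex\xi_2+n^{2/3}$, $h_3=\Ex\xi_3-n^{2/3}$, and $\Omega=\{\xi_1\le h_1\}$. By claim 4 of Lemma~\ref{lem:geometry}, $\int_\Omega\rho_{Z(x)}\,dV\preceq e^{h_1}\sigma$. Apply Lemma~\ref{lem:typical} to the states $\rho_{Z(x)}$. With Chebyshev's inequality it gives an operator domain $P$ such that
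\[
\ip{A^2,P}\ge1-O(n^{-1/6}),\qquad \log V(P)\le\Ex\xi_1+\Ex\xi_2-\Ex\xi_3+3n^{2/3}.
\]

We drop the index $j$. By Lemma~\ref{lem:states}, one factor contributes to $2(\Ex\xi_1+\Ex\xi_2-\Ex\xi_3)$ the amount
\begin{align*}
&m\log(2\pi s)+(1-\tfrac y3)\,\Ex|Z|^2+L\,\Ex|W-Z|^2-2m\chi+k\,(m-\Ex|W|^2)\\
&\quad=m\big(\log(2\pi es)-\tfrac y3-2\chi\big)-(1-\tfrac y3-k)\,(m-\Ex|Z|^2)\\
&\qquad\quad+L\,\Ex|W-Z|^2+k\,\Ex\big(|Z|^2-|W|^2\big).
\end{align*}
The product $(1-y/3-k)(m-\Ex|Z|^2)$ is nonnegative, since $k\le L/(1+L)\le1-y/3$. Since $k\le L$ and $|W|\le|Z|$, the last line is at most $2L\,\Ex(Z,Z-W)\le5750Ly^4m$. By \eqref{eq:entropy} and the choice of the grid, the contribution is at most $m(\log(4/\mathcal E)+2\gamma)$.

For large $n$ the leakage $1-\ip{A^2,P}$ is below $\gamma^2/64$, and Theorem~\ref{thm:cover} yields
\[
|\D|\ \ge\ \frac{\gamma^3}{192}\,e^{-\gamma n-3n^{2/3}}\;V(M)\left(\frac{(1-\gamma)\,t}{4n}\right)^{n/2}.
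\]
Taking $\gamma$ small in terms of $\epsilon$ proves the theorem.
\end{proof}

We now justify the comparison made in the introduction.

\begin{proposition}\label{pro:scalar}
Let $M$ be an irreducible compact symmetric space of dimension $n$. Every domain $\Omega\subseteq M$ with $\lambda(\Omega)\le t$ satisfies
\[
\frac{V(M)}{V(\Omega)}\le V(M)\left(\frac{4t+n\lambda_1}{2\pi e\,n}\right)^{n/2}.
\]
\end{proposition}

\begin{proof}
Brendle's logarithmic Sobolev inequality \cite{Br}, optimized over dilations, states the following. On a closed $n$-dimensional submanifold of a Euclidean space, with mean curvature vector $\vec H$, every $f$ with $\int f^2=1$ satisfies
\[
\int f^2\log f^2\le\frac n2\log\frac{4D[f,f]+\int|\vec H|^2f^2}{2\pi e\,n}.
\]
It extends to immersions: append a small multiple of an embedding and pass to the limit. By Takahashi's theorem \cite{Ta}, the $\lambda_1$-eigenfunctions immerse $M$ isometrically and minimally in a sphere of radius $\sqrt{n/\lambda_1}$. For this immersion $|\vec H|^2=n\lambda_1$. Let $f$ be the first Dirichlet eigenfunction of $\Omega$. Jensen's inequality gives $\int f^2\log f^2\ge-\log V(\Omega)$, and the claim follows.
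\end{proof}

\section{Graphs}

On a finite connected graph the Dirichlet form is
\[
D[A,B]=\sum_{\{x,y\}\ \rm edge}\tr\big((A(x)-A(y))(B(x)-B(y))\big)=\ip{A,\Delta B}.
\]
The argument of Section~\ref{sec:domain} carries over with $\widetilde M=M$. No smoothing is needed, and Lemma~\ref{lem:picone} is applied to the two ends of each edge. Isometries were used only to construct a positive semidefinite form $Q$ satisfying (Q1) and (Q2). To finish the proof of Theorem~\ref{thm:domain} we construct one for schemes.

\subsection{Association schemes}

Let $R_i$ be the relations of the scheme, with adjacency matrices $A_i$, and let $E_j$ be its primitive idempotents \cite{De}. Let the matrix of $Q$ be the orthogonal projection of $1_\D1_\D^T$ onto the Bose--Mesner algebra. Expanding it in the two orthogonal bases, we get
\[
\sum_i\frac{|R_i\cap\D^2|}{|R_i|}\,A_i=\sum_j\frac{|E_j1_\D|^2}{\operatorname{rank}E_j}\,E_j .
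\]
The left side has nonnegative entries, diagonal entries $|\D|/|M|$, and total sum $|\D|^2$. The right side is positive semidefinite, commutes with $\Delta$, and vanishes on the eigenspaces with eigenvalue in $(0,t)$. Thus (Q1) and (Q2) hold, and Theorem~\ref{thm:domain} is proved. \qed

\subsection{Block designs}

Let $M$ be the Johnson scheme of $w$-subsets of an $n$-set, $w\le n/2$. Its Laplacian eigenvalues are $j(n+1-j)$, $0\le j\le w$. A combinatorial $T$-design is a design of strength $t=(T+1)(n-T)$ \cite{De}.

\begin{theorem}\label{thm:johnson}
Let $w/n\to p$ and $T/n\to\iota$, with $0<\iota<p\le1/2$. Let $\rho_0,\rho_1$ be finite-dimensional states such that $\varphi=\tr(\rho_0^{1/2}\rho_1^{1/2})$ satisfies $p(1-p)(1-\varphi^2)\le\iota(1-\iota)$. Then every $T$-design with blocks of size $w$ satisfies
\[
\frac1n\log|\D|\ \ge\ S\big((1-p)\rho_0+p\rho_1\big)-(1-p)S(\rho_0)-pS(\rho_1)-o(1).
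\]
\end{theorem}

\begin{proof}
Replacing $\rho_i$ by $(1-\eta)\rho_i\oplus\eta$ with small $\eta$, we may assume that the inequality in the hypothesis is strict. View $x\in M$ as a binary word, and put $\rho_x=\bigotimes\rho_{x_i}$ and $A(x)=(\rho_x/|M|)^{1/2}$. Neighbors differ in two coordinates, so $D[A,A]=w(n-w)(1-\varphi^2)$. For large $n$ this is at most $(1-\gamma)t$, with a fixed $\gamma>0$.

Let $\sigma=\big((1-\frac wn)\rho_0+\frac wn\rho_1\big)^{\otimes n}$. The product measure with bias $w/n$ gives $M$ mass at least $1/(n+1)$. Hence $\sum_{x\in M}\rho_x\preceq(n+1)|M|\,\sigma$. In each state $\rho_x$, the observables $-\log\rho_x$ and $-\log\sigma$ have means $(n-w)S(\rho_0)+wS(\rho_1)$ and $S(\sigma)$, and variances $O(n)$. Apply Lemma~\ref{lem:typical} with $\Omega=M$ and thresholds at distance $n^{2/3}$ from these means, and then Theorem~\ref{thm:domain}.
\end{proof}

This is a counterpart for block designs of the channel bounds for codes in \cite{AG,Sal1}. Two choices of states compare it with the classical bounds. Write $h$ for the binary entropy.

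\medskip\noindent{\bf Pure states}: Take two pure states with $\varphi^2=1-\frac{\iota(1-\iota)}{p(1-p)}$. The exponent is $h(q)$, where $q\le1/2$ and
\[
q(1-q)=p(1-p)(1-\varphi)=\frac{\iota(1-\iota)}{1+\varphi}.
\]
Since $\varphi\le1-2\iota$, we get $q>\iota/2$. So the exponent is strictly larger than that of the Ray-Chaudhuri--Wilson bound $\binom n{\lfloor T/2\rfloor}$ \cite{RW}.

\medskip\noindent{\bf Perturbed balls}: A Johnson ball of radius $rn$, with $0<r<p(1-p)$, has eigenvalue $\big(\sqrt{(p-r)(1-p-r)}-r+o(1)\big)^2n^2$. The diagonal states
\[
\rho_0=\operatorname{diag}\Big(\frac r{1-p},\,1-\frac r{1-p}\Big),\qquad \rho_1=\operatorname{diag}\Big(1-\frac rp,\,\frac rp\Big)
\]
have $p(1-p)(1-\varphi^2)=\big(\sqrt{(p-r)(1-p-r)}-r\big)^2$. Their exponent is $h(p)-p\,h(r/p)-(1-p)\,h(r/(1-p))$, which is what \eqref{eq:ES} gives for this ball.

Now replace $\rho_i$ by $\big((1-\eta)\rho_i\oplus\eta\big)\otimes v_iv_i^*$. Choose the unit vectors $v_i$ so that $\varphi$ is unchanged, which requires $1-|(v_0,v_1)|^2=\Theta(\eta)$. The first factor lowers the exponent by $O(\eta)$. The second raises it by $\Theta(\eta\log(1/\eta))$, because each normalized diagonal block of the average state is a $2\times2$ matrix with smaller eigenvalue $\Theta(\eta)$. For small $\eta$ the exponent strictly increases. Thus the first linear programming bound is improved exponentially for all $0<\iota<p\le1/2$.

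\end{document}
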